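\documentclass{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{IntroThm}{Theorem}
\renewcommand{\theIntroThm}{\Alph{IntroThm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exmp}[Thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\GH}{\mathrm{GH}}
\newcommand{\Mo}{M^{\circ}}
\newcommand{\Mt}{\widetilde{M}}

\title{The Based Goresky-Hingston Coproduct on All Closed Oriented Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
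\begin{abstract}
    We compute the Goresky-Hingston coproduct on the based loop space of every closed, oriented manifold of dimension at least two, with coefficients in any field. It is zero unless the fundamental group is finite and the cohomology of the universal covering is generated by one element, and in that case we give a closed formula. With integer coefficients, it is zero exactly when it is zero rationally. The vanishing comes from a theorem on punctured manifolds, which extends the inertness theorems of Halperin-Lemaire and F\'elix-Tanr\'e to all primes and to the integers.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,x_0)$ be a pointed, connected, closed, oriented manifold of dimension $n>1$, with fundamental group $\pi$ and universal covering $\Mt$. This article determines the coproduct
\begin{align*}
    \lor_{\GH}\colon H_*(\Omega M,x_0)\to H_{1-n+*}((\Omega M,x_0)\times(\Omega M,x_0))
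\end{align*}
of Goresky-Hingston \cite{GH09} and Sullivan \cite{Sul04}, together with its lift
\begin{align*}
    \lor\colon H_*(\Omega M)\to H_{1-n+*}(\Omega M\times\Omega M),
\end{align*}
the \textit{avoiding-stick coproduct} of Clivio \cite{Cli25}.

Clivio proves that the values of $\lor$ are invariant under an action of $\pi$. He deduces that both coproducts vanish when $\pi$ is infinite. For finite $\pi$ he expresses the coproduct of $M$ through that of $\Mt$, and he computes it for $M=S^n/G$. What remains is the coproduct of a general simply connected manifold. Special families have been treated: spheres and projective spaces \cite{GH09}, connected sums of projective spaces \cite{Hin10}, many Lie groups \cite{Ste21} and fibre bundles with a section \cite{KS25}.

Our first result decides the vanishing for all manifolds. We call a cohomology algebra \textit{monogenic} if it is generated by one element.

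\begin{IntroThm}[Theorem \ref{thm:main}]\label{introthm:vanishing}
    Let $R$ be a principal ideal domain with field of fractions $K$. The following are equivalent:
    \begin{enumerate}[(i)]
        \item $\lor$ is zero with coefficients in $R$;
        \item $\lor_{\GH}$ is zero with coefficients in $R$;
        \item $\pi$ is infinite, or $H^*(\Mt;K)$ is not monogenic.
    \end{enumerate}
\end{IntroThm}

The main cases are $R=K$ and $R=\Z$. For instance, the integral coproduct is zero, also on all torsion classes, as soon as one rational Betti number of $M$ is at least two.

The reason for the vanishing is geometric. Under condition (iii), every homology class is carried by loops that miss a given point. We write $\Mo$ for $M$ with one point removed.

\begin{IntroThm}[Theorem \ref{thm:main}]\label{introthm:inert}
    The conditions of Theorem \ref{introthm:vanishing} hold if and only if
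    \begin{align*}
        H_*(\Omega\Mo;R)\to H_*(\Omega M;R)
    \end{align*}
    is surjective. This map is then surjective with coefficients in every $R$-module.
\end{IntroThm}

This surjectivity is known as \textit{inertness} of the top cell. For simply connected Poincar\'e complexes and $R=\Q$ it is a theorem of Halperin and Lemaire \cite{HL87}, with a counterpart in local algebra due to Levin and Avramov \cite{LA78}. F\'elix and Tanr\'e \cite{FT92} proved it for simply connected manifolds over fields whose characteristic exceeds a bound depending on $M$. Basu, Chenery, Huang, Stanton and Theriault \cite{BCHST26} recently improved the bound under homological hypotheses, and there they obtain a homotopy section of $\Omega\Mo\to\Omega M$ after localisation. Integral homotopy sections are known for various families \cite{The24,Hua24}.

Theorem \ref{introthm:inert} excludes no prime and holds over $\Z$. It cannot be strengthened to a homotopy section: the manifold $SU(3)$ satisfies (iii) for every $K$, but has no such section \cite[Section 1]{BCHST26}.

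The next result treats the manifolds that fail condition (iii).

\begin{IntroThm}[Propositions \ref{prop:spheres} and \ref{prop:projective}]\label{introthm:formula}
    Assume that $\pi$ is finite and that $H^*(\Mt;R)\cong R[w]/(w^{m+1})$ with $|w|=r$, so that $n=mr$.
    \begin{enumerate}[(i)]
        \item If $m=1$, then $H_*(\Omega M;R)\cong R[\pi][x]$ with $x$ central of degree $n-1$, and
        \begin{align*}
            \lor(gx^k)=\sum_{i+j=k-1}\sum_{h\in\pi}(-1)^{(n-1)i}\,gh^{-1}x^i\otimes hx^j.
        \end{align*}
        \item If $m\geq 2$, then $M$ is simply connected, $r$ is even and $H_*(\Omega M;R)\cong R[a,x]/(a^2)$ with $|a|=r-1$ and $|x|=n+r-2$. The coproduct is
        \begin{align*}
            \lor(x^k)=\sum_{i+j=k-1}\left(ax^i\otimes x^j-x^i\otimes ax^j\right),\qquad \lor(ax^k)=\sum_{i+j=k-1}ax^i\otimes ax^j.
        \end{align*}
    \end{enumerate}
\end{IntroThm}

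For $M=S^n/G$, part (i) is Clivio's formula. Over a field, Theorems \ref{introthm:vanishing} and \ref{introthm:formula} together compute the coproduct of every $M$. Over $\Z$ one case stays incomplete. If $\pi$ is finite and $H^*(\Mt)$ is monogenic over $\Q$ but not over $\Z$, we show that the coproduct is non-zero and compute its rationalisation, but we do not determine its torsion part.

\subsection{Moving the Puncture}
We outline the proof of the surjectivity for simply connected $M$.

Suppose that a class in $H_e(\Omega M)$ cannot be pushed off the puncture. This produces a non-zero obstruction class. The puncture can itself be moved along a family of loops, and we show that the first obstruction is invariant under all such families of dimension less than $e$. The obstruction lies in a module that is free over the chains on $\Omega M$. A non-zero invariant element of a free module over a Hopf algebra is very restrictive: it forces $H_j(\Omega M;K)$ to vanish in $n-2$ consecutive degrees. Such a gap makes the Betti numbers of $\Omega M$ periodic. By theorems of Sullivan and McCleary, $H^*(M;K)$ is then monogenic.

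To move the puncture, we work with the configuration space of two points in $M$. Its loop homology was studied in \cite{FTh94,CG02}, and we filter its loop group ring by powers of an ideal, in the manner of Curtis \cite{Cur65}. Our use of invariant elements is modelled on Sweedler's theorem that a Hopf algebra containing a non-zero integral is finite-dimensional \cite{Swe69}.

\subsection*{Organisation of the Paper}
Section \ref{sec:puncture} recalls the coproduct and relates it to the inclusion $\Mo\to M$. Section \ref{sec:monogenic} contains the computation in the monogenic case. In Section \ref{sec:lifting}, we show that a failure of surjectivity forces a gap in the homology of $\Omega M$. In Section \ref{sec:gaps}, we analyse these gaps and prove Theorems \ref{introthm:vanishing} and \ref{introthm:inert}.

\subsection*{Conventions}
Manifolds are topological and connected, and $M$ is always closed and oriented of dimension $n>1$. The ring $R$ is a principal ideal domain, possibly a field, and $K$ is its field of fractions. Homology and tensor products are taken over $R$ unless indicated otherwise. Cap products act from the left and follow the Koszul sign rule. The reverse of a path $\lambda$ is written $\overline\lambda$.

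\tableofcontents

\section{The Coproduct and the Puncture}\label{sec:puncture}

This section collects the properties of the coproduct that we need.

\subsection{The Avoiding-Stick Coproduct}
Let $\sigma$ be a short straight arc in a chart, from $x_0$ to a point $x_1\neq x_0$. Clivio defines $\lor$ on the loops $\sigma\cdot\gamma\cdot\overline\sigma$, where $\gamma$ is a loop at $x_1$. We keep only $\gamma$. Thus from now on loops are based at $x_1$, and $\Mo:=M\setminus\{x_0\}$.

Let $U$ be an open ball around $x_0$ and let $\tau\in H^n(U,U\setminus\{x_0\})$ be the local orientation. For $u\in U$, let $\lambda_u$ be the radial path from $u$ to $x_0$, followed by $\sigma$. Write $\ev\colon[0,1]\times\Omega M\to M$ for the evaluation, and define
\begin{align*}
    \mathrm{cut}\colon\ev^{-1}(U)\to\Omega M\times\Omega M,\qquad (t,\gamma)\mapsto\left(\gamma|_{[0,t]}\cdot\lambda_{\gamma(t)},\ \overline{\lambda_{\gamma(t)}}\cdot\gamma|_{[t,1]}\right).
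\end{align*}
Since $x_1\neq x_0$, a class $\alpha\in H_*(\Omega M)$ gives a class
\begin{align*}
    [0,1]\times\alpha\in H_{*+1}([0,1]\times\Omega M,\ev^{-1}(\Mo))\cong H_{*+1}(\ev^{-1}(U),\ev^{-1}(U\setminus\{x_0\})).
\end{align*}
In these terms, the definition in \cite[Subsection 2.3]{Cli25} reads
\begin{align}\label{eq:def}
    \lor(\alpha)=\mathrm{cut}_*\left(\ev^*\tau\cap([0,1]\times\alpha)\right).
\end{align}

We use the following three results. They are proved in \cite{Cli25} by constructions on singular chains, which apply unchanged with coefficients in $R$.

\begin{Prop}[{\cite[Subsections 2.3, 3.2 and 4.1]{Cli25}}]\label{prop:clivio}\leavevmode
    \begin{enumerate}[(i)]
        \item The surjection $q\colon H_*(\Omega M)\to H_*(\Omega M,\mathrm{pt})$ satisfies $\lor_{\GH}\circ q=(q\times q)\circ\lor$.
        \item The Sullivan relation $\lor(\alpha\beta)=\lor(\alpha)\cdot\beta+(-1)^{(n-1)|\alpha|}\alpha\cdot\lor(\beta)$ holds. Here $\alpha$ multiplies the first factor from the left and $\beta$ multiplies the second factor from the right.
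        \item Let $\pi$ be finite and let $p\colon\Mt\to M$ be the covering map. If $\beta\in H_*(\Omega\Mt)$ has coproduct $\sum_i\beta_i'\times\beta_i''$, then for $g\in\pi$
        \begin{align*}
            \lor(g\cdot p_*\beta)=\sum_{h\in\pi}\sum_i\left(g\cdot p_*\beta_i'\cdot h\right)\times\left(h^{-1}\cdot p_*\beta_i''\right).
        \end{align*}
    \end{enumerate}
\end{Prop}

\subsection{The Homotopy Fibre of the Inclusion}
Let $\mathcal P$ be the space of paths in $M$ starting at $x_1$, and let $F\subseteq\mathcal P$ consist of the paths that end in $\Mo$. There is a fibration
\begin{align}\label{eq:fibration}
    \Omega M\overset{\iota}{\to}F\to\Mo.
\end{align}
We set $\delta:=(\pr_1)_*\circ\lor\colon H_*(\Omega M)\to H_{1-n+*}(\Omega M)$ and write $\mu$ for the loop multiplication.

\begin{Lem}\label{lem:delta}\leavevmode
    \begin{enumerate}[(i)]
        \item The coproduct $\lor$ is zero on the image of $H_*(\Omega\Mo)$.
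        \item For $j>0$ there is an isomorphism $\Theta\colon H_j(F)\to H_{j+1-n}(\Omega M)$ with $\delta=\Theta\circ\iota_*$.
        \item There is a class $\eta\in H^{n-1}(\Omega M)$ with $\mu_*\lor(\alpha)=\pm\eta\cap\alpha$ for all $\alpha$.
    \end{enumerate}
\end{Lem}
\begin{proof}
    If $\alpha$ comes from $\Omega\Mo$, then $[0,1]\times\alpha$ is represented by a chain in $\ev^{-1}(\Mo)$. This gives (i). Compare the support theorem of Hingston and Wahl \cite{HW23}.

    As $\mathcal P$ is contractible, $H_j(F)\cong H_{j+1}(\mathcal P,F)$. The path fibration is fibre homotopy trivial over $U$. So excision, capping with $\tau$ and appending the paths $\lambda_u$ give an isomorphism $H_{j+1}(\mathcal P,F)\cong H_{j+1-n}(\Omega M)$. Let $\Theta$ be the composite. The map $(t,\gamma)\mapsto\gamma|_{[0,t]}$ sends $[0,1]\times\alpha$ to the class in $H_{j+1}(\mathcal P,F)$ whose boundary is $\iota_*\alpha$. Now (ii) follows from \eqref{eq:def} and the naturality of the cap product.

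    The map $\mu\circ\mathrm{cut}$ is homotopic to the projection $\ev^{-1}(U)\to\Omega M$. Hence (iii) holds with $\eta$ the cohomology suspension of the image of $\tau$ in $H^n(M,x_1)$.
\end{proof}

\begin{Def}
    We call $M$ \textit{$R$-inert} if $H_*(\Omega\Mo;Y)\to H_*(\Omega M;Y)$ is surjective for every $R$-module $Y$.
\end{Def}

\section{Monogenic Cohomology}\label{sec:monogenic}

In this section, we prove Theorem \ref{introthm:formula}. We assume throughout that $\pi$ is finite and that $H^*(\Mt)\cong R[w]/(w^{m+1})$ with $|w|=r$. Then $r\geq2$ and $n=mr$.

\begin{Lem}\label{lem:additive}
    The module $H_j(\Omega\Mt)$ is free of rank one if $j=i(n+r-2)$ or $j=i(n+r-2)+r-1$ for some $i\geq0$, and it is zero otherwise.
\end{Lem}
\begin{proof}
    The Eilenberg-Moore spectral sequence for $H^*(\Omega\Mt)$ starts from $\mathrm{Tor}^{R[w]/(w^{m+1})}(R,R)$. By the periodic resolution, this is free of rank one in each homological degree. The generators in homological degrees $2i$ and $2i+1$ have the two total degrees in the statement. So the total degree increases strictly with the homological degree. A differential lowers the homological degree and raises the total degree, so all differentials are zero.
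\end{proof}

By Lemma \ref{lem:additive}, we may identify $H_*(\Omega M\times\Omega M)$ with $H_*(\Omega M)\otimes H_*(\Omega M)$. We use the following observation repeatedly. If $\alpha$ lies in a free module of rank one and some coefficient of $\lor(\alpha)$ in a basis is a unit, then $\alpha$ is a generator.

\subsection{Homology Spheres}

\begin{Prop}\label{prop:spheres}
    If $m=1$, the Pontryagin ring and the coproduct are as in Theorem \ref{introthm:formula}(i).
\end{Prop}
\begin{proof}
    First let $M$ be simply connected. Then $\Mo$ is simply connected and $R$-acyclic, so $\iota_*$ is an isomorphism by \eqref{eq:fibration}. By Lemma \ref{lem:delta}(ii), there is a generator $x\in H_{n-1}(\Omega M)$ with $\lor(x)=1\otimes1$. The Sullivan relation gives
    \begin{align*}
        \lor(x^k)=\sum_{i+j=k-1}(-1)^{(n-1)i}x^i\otimes x^j.
    \end{align*}
    This sum contains the term $1\otimes x^{k-1}$. By induction, $x^k$ generates $H_{k(n-1)}(\Omega M)$ for all $k$.

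    In general, we apply this to $\Mt$ and write $x$ also for its image in $H_*(\Omega M)$. Each component of $\Omega M$ is a translate of $\Omega\Mt$, so the classes $gx^k$ form a basis. Proposition \ref{prop:clivio}(iii) gives $\lor(gx)=\sum_h gh\otimes h^{-1}$. In particular, $\lor$ is injective on $H_{n-1}(\Omega M)$. As $\lor(g)=0$ for degree reasons, the Sullivan relation gives
    \begin{align*}
        \lor(xg)=\sum_h h\otimes h^{-1}g=\lor(gx).
    \end{align*}
    Hence $x$ is central. The formula for $\lor(gx^k)$ now follows from Proposition \ref{prop:clivio}(iii).
\end{proof}

\subsection{Truncated Polynomial Algebras}

\begin{Lem}\label{lem:simply connected}
    If $m\geq2$, then $r$ is even and $\pi$ is trivial.
\end{Lem}
\begin{proof}
    The cohomology of $\Mt$ over the prime field of $K$ is a truncated polynomial algebra of the same shape. Suppose that $r$ is odd. In characteristic other than $2$, graded commutativity gives $w^2=0$. In characteristic $2$ we have $w^2=Sq^1Sq^{r-1}w=0$, since $H^{2r-1}(\Mt;\F_2)=0$. Both contradict $m\geq2$, so $r$ is even.

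    Next we claim that $H^*(\Mt;\Q)\cong\Q[w]/(w^{m+1})$. This is clear in characteristic zero. In characteristic $p$, the mod $p$ cohomology lies in even degrees. So $H^*(\Mt;\Z_{(p)})$ is free, and the powers of a lift of $w$ form a basis of it.

    A deck transformation acts on $H^r(\Mt;\Q)$ by a sign $\epsilon$, and $\epsilon^m=1$ because it preserves the orientation. Its Lefschetz number $\sum_{i=0}^m\epsilon^i$ is therefore $m+1$ or $1$. So it has a fixed point and is the identity.
\end{proof}

\begin{Prop}\label{prop:projective}
    If $m\geq2$, the Pontryagin ring and the coproduct are as in Theorem \ref{introthm:formula}(ii).
\end{Prop}
\begin{proof}
    By Lemma \ref{lem:simply connected}, we have $M=\Mt$, and $r$ and $n$ are even. Put $D:=n+r-2$ and let $a$ generate $H_{r-1}(\Omega M)$. By Lemma \ref{lem:additive}, $H_q(\Omega M)=0$ for $r-1<q<D$. In particular $a^2=0$ and $H^{n-1}(\Omega M)=0$. For degree reasons, $\lor(a)=0$.

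    Consider the Serre spectral sequence of \eqref{eq:fibration}. A non-zero term $E^2_{p,q}$ with $p>0$ has $r\leq p\leq n-r$. If also $p+q\in\{D,D+1\}$, then $2r-2\leq q\leq n-1$, and $H_q(\Omega M)=0$ in this range. So there is no such term, and $\iota_*$ is an isomorphism in degree $D$. By Lemma \ref{lem:delta}(ii), there is a generator $x\in H_D(\Omega M)$ with $\delta(x)=a$.

    Thus $\lor(x)=a\otimes1+c\cdot1\otimes a$ for some $c\in R$. Lemma \ref{lem:delta}(iii) gives $(1+c)a=0$, so
    \begin{align*}
        \lor(x)=a\otimes1-1\otimes a.
    \end{align*}
    The Sullivan relation gives $\lor(ax)=a\otimes a=\lor(xa)$. Both $ax$ and $xa$ lie in one free module of rank one, so $ax=xa$. The formulas for $\lor(x^k)$ and $\lor(ax^k)$ now follow from the Sullivan relation. They contain the terms $a\otimes x^{k-1}$ and $a\otimes ax^{k-1}$ respectively. By induction, $x^k$ and $ax^k$ are generators, and by Lemma \ref{lem:additive} they form a basis.
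\end{proof}

\begin{Rem}\label{rem:nonzero}
    In both cases $\lor_{\GH}\neq0$. Indeed, $\lor(x^3)$ contains $\pm x\otimes x$ if $m=1$, and $\lor(ax)=a\otimes a$ if $m\geq2$. These terms survive under the map $q\times q$ of Proposition \ref{prop:clivio}(i).
\end{Rem}

\section{Pushing Loops off the Puncture}\label{sec:lifting}

In this section, $M$ is simply connected and $n\geq3$. Then $\Mo$ is simply connected, the pair $(M,\Mo)$ is $(n-1)$-connected, and each $H_j(\Omega M)$ is finitely generated. Our aim is Proposition \ref{prop:gap}, which produces a gap in $H_*(\Omega M;K)$ when $M$ is not $R$-inert.

\subsection{Simplicial Modules}
For a simplicial $R$-module $L$, we write $C(L)$ for its normalised chain complex and $H_*(L)$ for the homology of $C(L)$. Tensor products of simplicial modules are formed degreewise. The shuffle map $\times\colon C(L)\otimes C(L')\to C(L\otimes L')$ is a natural chain homotopy equivalence. A quasi-isomorphism between degreewise free modules is a chain homotopy equivalence, so it remains a quasi-isomorphism after tensoring with any simplicial module.

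Let $G$ be a connected simplicial group and $L$ a simplicial $R[G]$-module. We write $H_*(BG;L)$ for the homology of the bar construction $B(R,R[G],L)$. It takes short exact sequences to long exact sequences and has the following standard properties (see \cite[Chapter II, Section 6]{Qui67}).
\begin{enumerate}[(B1)]
    \item There is a spectral sequence $H_p(BG;H_q(L))\Rightarrow H_{p+q}(BG;L)$, with untwisted coefficients.
    \item If $L$ is degreewise free over $R[G]$, then $H_*(BG;L)\cong H_*(R\otimes_{R[G]}L)$.
    \item The homology $H_*(L)$ vanishes below degree $s$ if and only if $H_*(BG;L)$ does, and then $H_s(L)\cong H_s(BG;L)$. Hence a map of $R[G]$-modules that is an isomorphism on $H_*(BG;-)$ is a quasi-isomorphism.
\end{enumerate}
Here (B3) follows from (B1), applied to a mapping cone for the last assertion.

We need two further lemmas.

\begin{Lem}\label{lem:null}
    Let $f\colon C\to C'$ be a map of bounded below complexes of free $R$-modules, with each $H_j(C)$ finitely generated. If $f$ is zero on homology with coefficients in every $R$-module, then $f$ is null-homotopic.
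\end{Lem}
\begin{proof}
    Up to homotopy, $C$ is a direct sum of shifted copies of $R$ and of complexes with basis $u,v$ and $\partial v=cu$, where $c\neq0$. For a copy of $R$ the claim is clear. In the second case $v$ is a cycle modulo $c$, so $f(v)=\partial b+cb'$ for some $b,b'$. Applying $\partial$ gives $f(u)=\partial b'$. Thus $u\mapsto b'$, $v\mapsto b$ is a null-homotopy.
\end{proof}

For a simplicial $R[G]$-module $L$, we define the automorphism
\begin{align*}
    \rho\colon R[G]\otimes L\to R[G]\otimes L,\qquad g\otimes l\mapsto g\otimes gl.
\end{align*}
We say that $y\in H_*(L)$ is \textit{invariant under} $z\in H_j(G)$ if $\rho_*(z\times y)=z\times y$.

Let $W$ be a simplicial $R$-module. For a simplicial set $Z$, the shuffle map identifies $H_*(R[Z]\otimes W)$ with the homology of $Z$ with coefficients in the complex $C(W)$, naturally in $Z$. In particular, $H^*(Z)$ acts on it by cap products.

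\begin{Lem}\label{lem:integral}
    Let $G$ act on $R[G]\otimes W$ by left multiplication on the first factor. Suppose that $y\in H_*(R[G]\otimes W)$ is invariant under $z\in H_j(G)$. If $\varphi\in H^j(G)$ satisfies $\varphi\cap y=0$, then $\langle\varphi,z\rangle\,y=0$.
\end{Lem}
\begin{proof}
    Here $\rho$ is induced by the map $(g,h)\mapsto(g,gh)$ of $G\times G$. Put $\mu(g,h):=gh$ and $\nu(g,h):=g^{-1}h$, so that $\pr_2\circ\rho=\mu$ and $\nu\circ\rho=\pr_2$. For $\zeta\in H_*(R[G\times G]\otimes W)$, let
    \begin{align*}
        T(\zeta):=\nu_*(\pr_2^*\varphi\cap\zeta).
    \end{align*}
    On the one hand, $T(z\times y)=\pm\nu_*(z\times(\varphi\cap y))=0$. On the other hand, naturality gives
    \begin{align*}
        T(\rho_*(z\times y))=(\pr_2)_*\left(\mu^*\varphi\cap(z\times y)\right)=\pm(\mu^*\varphi/z)\cap y.
    \end{align*}
    The slant product $\mu^*\varphi/z$ lies in $H^0(G)$, which is $R$ as $G$ is connected. Restricting to the identity element shows that it equals $\langle\varphi,z\rangle$.
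\end{proof}

\subsection{The Configuration Space of Two Points}
Let $X\subseteq M\times M$ be the complement of the diagonal, based at $(x_1,x_0)$. Both projections $X\to M$ are fibre bundles whose fibre is $M$ minus a point \cite{FN62}. In particular, $X$ is simply connected.

We apply Kan's loop group functor to the reduced singular complexes. The two projections give a homomorphism from the loop group of $X$ to $G_1\times G_2$, where $G_1$ and $G_2$ are the loop groups of $(M,x_1)$ and $(M,x_0)$. We factor it as an acyclic cofibration followed by a fibration
\begin{align*}
    \Gamma\to G_1\times G_2.
\end{align*}
The group $\Gamma$ is degreewise free, and so are all its subgroups. The fibration is surjective because the $G_i$ are connected. Let $N$ be its kernel and let $\Gamma_i\subseteq\Gamma$ be the preimage of $G_i$. These are normal subgroups, and we have extensions
\begin{align*}
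    1\to N\to\Gamma_i\to G_i\to1,\qquad i=1,2.
\end{align*}
Since $\Gamma_1$ is the kernel of $\Gamma\to G_2$, the map $B\Gamma_1\to BG_1$ is a model for the inclusion $M\setminus\{x_0\}\to M$. Likewise $B\Gamma_2\to BG_2$ is a model for $M\setminus\{x_1\}\to M$. As $\pi_2(M,\Mo)=0$, the group $N$ is connected.

Let $J\subseteq R[N]$ be the augmentation ideal and put
\begin{align*}
    V:=J/J^2\cong N_{\mathrm{ab}}\otimes_{\Z}R.
\end{align*}
Conjugation makes $V$ a module over $G_1\times G_2$. Let $S$ be the reduced free simplicial module on the sphere $\Delta^{n-2}/\partial\Delta^{n-2}$.

\begin{Lem}\label{lem:free}
    There is a map $\omega\colon S\to J$ such that, for $i=1$ and for $i=2$,
    \begin{align*}
        R[G_i]\otimes S\to V,\qquad g\otimes u\mapsto g\cdot\omega(u)
    \end{align*}
    is a quasi-isomorphism.
\end{Lem}
\begin{proof}
    Write $\mathfrak a(-)$ for augmentation ideals. The relation module sequence
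    \begin{align*}
        0\to V\to R[G_i]\otimes_{R[\Gamma_i]}\mathfrak a(\Gamma_i)\to\mathfrak a(G_i)\to0
    \end{align*}
    is an exact sequence of simplicial $R[G_i]$-modules (see \cite[Section II.5]{Bro82}). The ideal $\mathfrak a(\Gamma_i)$ is degreewise free over $R[\Gamma_i]$, because $\Gamma_i$ is degreewise free. So by (B2), the map induced on $H_j(BG_i;-)$ by the surjection is
    \begin{align*}
        H_j(B\Gamma_i;\mathfrak a(\Gamma_i))\to H_j(BG_i;\mathfrak a(G_i)),\quad\text{that is,}\quad\widetilde H_{j+1}(\Mo)\to\widetilde H_{j+1}(M).
    \end{align*}
    This is an isomorphism except for $j+1=n$, where it is $0\to R$. Hence $H_*(BG_i;V)$ is a copy of $R$ in degree $n-2$.

    By (B3), $H_*(V)$ vanishes below degree $n-2$, and $H_{n-2}(V)\cong H_{n-2}(BG_i;V)\cong R$. The ideal $J$ is degreewise free over $R[N]$ with $R\otimes_{R[N]}J=V$. So (B2) and (B3) for $N$ give $H_{n-2}(J)\cong H_{n-2}(V)$. Let $\omega$ represent a generator. The map in the statement is then an isomorphism on $H_*(BG_i;-)$, and (B3) applies.
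\end{proof}

We now filter the group rings $E_i:=R[\Gamma_i]$ by the powers of the ideals $I_i:=\ker(E_i\to R[G_i])$, and we set $Q_i^k:=I_i^k/I_i^{k+1}$.

In each simplicial degree, $E_i$ is a free $R[N]$-module on coset representatives, and $I_i^k=J^kE_i$. As $N$ is degreewise free, $J^k$ is a free left $R[N]$-module in each degree and $J^k/J^{k+1}\cong V^{\otimes k}$. We obtain an isomorphism
\begin{equation}\label{eq:graded}
    \begin{aligned}
        Q_i^k&\cong V^{\otimes k}\otimes R[G_i],\\
        (\kappa_1-1)\cdots(\kappa_k-1)\gamma&\mapsto[\kappa_1]\otimes\dots\otimes[\kappa_k]\otimes\bar\gamma,
    \end{aligned}
\end{equation}
where $\kappa_1,\dots,\kappa_k\in N$ and $\bar\gamma\in G_i$ is the image of $\gamma\in\Gamma_i$. In particular, all the modules $I_i^k$ and $I_i^k/I_i^l$ are degreewise free over $R$.

The group $\Gamma_2$ acts on $E_1$ by conjugation and preserves the filtration. Since $G_1$ and $G_2$ commute, its action on $Q_1^k$ factors through $G_2$. Under \eqref{eq:graded}, this action is diagonal on $V^{\otimes k}$ and trivial on $R[G_1]$.

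By Lemma \ref{lem:free} and \eqref{eq:graded}, $H_*(Q_i^k)$ vanishes below degree $k(n-2)$. Moreover, $I_i^k$ is degreewise free over $R[N]$ with $R\otimes_{R[N]}I_i^k=Q_i^k$. So (B2) and (B3) give
\begin{align}\label{eq:connectivity}
    H_j(I_i^k)=0\quad\text{for }j<k(n-2).
\end{align}

\subsection{The Obstruction}
We try to lift $C(R[G_i])$ through the quotients $E_i/I_i^k$, one step at a time and for both values of $i$ together.

\begin{Def}
    Let $k\geq1$. A \textit{$k$-lift} is a pair of chain maps $s_i\colon C(R[G_i])\to C(E_i/I_i^k)$, for $i=1,2$, that are right inverses of the projections.
\end{Def}

The identity maps form a $1$-lift.

\begin{Lem}\label{lem:split}
    Suppose that a $k$-lift exists. Then for $i=1,2$ and every simplicial $R$-module $Z$, the map
    \begin{align*}
        H_*(Z\otimes Q_i^k)\to H_*(Z\otimes I_i/I_i^{k+1})
    \end{align*}
    is injective.
\end{Lem}
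\begin{proof}
    We drop the index $i$. Let $1\leq a\leq k$. A product of $a$ elements of $I$ and any number of elements of $E/I^k$ is well defined in $I^a/I^{a+k}$, and hence in $I^a/I^{k+1}$. Using shuffle products, we thus get chain maps
    \begin{align*}
        f_a\colon C(R[G])\otimes\left(C(S)\otimes C(R[G])\right)^{\otimes a}&\to C(I^a/I^{k+1}),\\
        b_0\otimes u_1\otimes b_1\otimes\dots\otimes u_a\otimes b_a&\mapsto s(b_0)\,\omega(u_1)\,s(b_1)\cdots\omega(u_a)\,s(b_a).
    \end{align*}
    The projection of $f_a$ to $C(Q^a)$ is the shuffle map followed by a simplicial map. Under \eqref{eq:graded}, this simplicial map is
    \begin{align*}
        g_0\otimes u_1\otimes g_1\otimes\dots\otimes u_a\otimes g_a\mapsto h_0\omega(u_1)\otimes\dots\otimes h_{a-1}\omega(u_a)\otimes h_a,
    \end{align*}
    where $h_l:=g_0\cdots g_l$. The substitution $(g_l)\mapsto(h_l)$ is a bijection, so this map is a quasi-isomorphism by Lemma \ref{lem:free}.

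    It follows that $f_1\oplus\dots\oplus f_k$ is a quasi-isomorphism to $C(I/I^{k+1})$, whose last summand is a quasi-isomorphism to $C(Q^k)$. All these complexes are free. So $C(Q^k)\to C(I/I^{k+1})$ has a left homotopy inverse, and the claim follows by tensoring with $C(Z)$.
\end{proof}

Given a $k$-lift, we choose maps of graded modules $\tilde s_i\colon C(R[G_i])\to C(E_i)$ that lift the $s_i$. Then $\partial\tilde s_i-\tilde s_i\partial$ takes values in $C(I_i^k)$. Its reduction
\begin{align*}
    o_i\colon C(R[G_i])\to C(Q_i^k)
\end{align*}
is a chain map of degree $-1$, which we call the \textit{obstruction}. If $o_i=\partial h_i-h_i\partial$ for $i=1,2$, then the maps $\tilde s_i-h_i$ define a $(k+1)$-lift.

The next lemma is the precise form of moving the puncture.

\begin{Lem}\label{lem:invariance}
    Fix a $k$-lift and an $R$-module $Y$. Let $\alpha\in H_e(G_1;Y)$, and let $z\in H_j(G_2)$ satisfy $o_2(z)=0$. Then $y:=o_1(\alpha)\in H_{e-1}(Q_1^k\otimes Y)$ is invariant under $z$.
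\end{Lem}
\begin{proof}
    We consider the simplicial map
    \begin{align*}
        c\colon E_2\otimes E_1\to R[G_2]\otimes E_1,\qquad\gamma\otimes u\mapsto\bar\gamma\otimes\gamma u\gamma^{-1}\quad(\gamma\in\Gamma_2).
    \end{align*}
    We first check that
    \begin{align}\label{eq:filtered}
        c(I_2^b\otimes I_1^a)\subseteq R[G_2]\otimes I_1^{a+b}.
    \end{align}
    The ideal $I_2^b$ is spanned by the elements $(\kappa_1-1)\cdots(\kappa_b-1)\gamma$ with $\kappa_l\in N$ and $\gamma\in\Gamma_2$. Writing $\mathrm{ad}_\kappa$ for conjugation by $\kappa$, we have
    \begin{align*}
        c\left((\kappa_1-1)\cdots(\kappa_b-1)\gamma\otimes u\right)=\bar\gamma\otimes(\mathrm{ad}_{\kappa_1}-1)\cdots(\mathrm{ad}_{\kappa_b}-1)(\gamma u\gamma^{-1}).
    \end{align*}
    For $\kappa\in N$ we have $\kappa-1\in I_1$, so $\mathrm{ad}_\kappa-1$ maps $I_1^a$ into $I_1^{a+1}$. This proves \eqref{eq:filtered}.

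    Now represent $\alpha$ and $z$ by cycles with the same names, and put $\tilde\alpha:=\tilde s_1(\alpha)\in C(E_1\otimes Y)$. Then $\partial\tilde\alpha$ lies in $C(I_1^k\otimes Y)$ and represents $y$. Since $o_2(z)=0$, we can change $\tilde s_2(z)$ by a chain in $C(I_2^k)$ to obtain a lift $\tilde z\in C(E_2)$ of $z$ with $\partial\tilde z\in C(I_2^{k+1})$. Let
    \begin{align*}
        \xi:=c(\tilde z\times\tilde\alpha)-z\times\tilde\alpha.
    \end{align*}
    As $\Gamma_2$ acts trivially on $E_1/I_1=R[G_1]$, the chain $\xi$ lies in $C(R[G_2]\otimes I_1\otimes Y)$. Its boundary is
    \begin{align*}
        \partial\xi=c(\partial\tilde z\times\tilde\alpha)+(-1)^j\left(c(\tilde z\times\partial\tilde\alpha)-z\times\partial\tilde\alpha\right).
    \end{align*}
    By \eqref{eq:filtered}, the first term vanishes modulo $I_1^{k+1}$. Modulo $I_1^{k+1}$, the term in brackets is a cycle in $C(R[G_2]\otimes Q_1^k\otimes Y)$ that represents $\rho_*(z\times y)-z\times y$. So this class maps to zero in $H_*(R[G_2]\otimes I_1/I_1^{k+1}\otimes Y)$. It is zero by Lemma \ref{lem:split}.
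\end{proof}

\begin{Prop}\label{prop:gap}
    Suppose that $M$ is not $R$-inert. Then there is an integer $d\geq0$ such that
    \begin{align*}
        H_j(\Omega M;K)=0\quad\text{for }d<j<d+n-1.
    \end{align*}
    If $R=K$, then $d$ can be chosen such that, in addition, $\dim H_d(\Omega M;K)=1$.
\end{Prop}
\begin{proof}
    If a $k$-lift exists and $j\leq k(n-2)$, then both maps
    \begin{align*}
        H_j(E_1\otimes Y)\to H_j(E_1/I_1^k\otimes Y)\to H_j(G_1;Y)
    \end{align*}
    are surjective for every $Y$, the first one by \eqref{eq:connectivity}. As $M$ is not $R$-inert, there is therefore a largest $k$ for which a $k$-lift exists. We fix such a $k$-lift.

    The two obstructions are not both null-homotopic. By Lemma \ref{lem:null}, some $o_i$ is non-zero on some group $H_e(G_i;Y)$. We choose $i$, $Y$ and $e$ with $e$ as small as possible. The construction is symmetric in the two indices, so we may assume $i=1$. Choose $\alpha\in H_e(G_1;Y)$ with $y:=o_1(\alpha)\neq0$. By the minimality of $e$ and Lemma \ref{lem:invariance}, the class $y$ is invariant under every $z\in H_j(G_2)$ with $j<e$.

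    Put $W:=S\otimes V^{\otimes(k-1)}\otimes R[G_1]\otimes Y$. Its homology vanishes below degree $n-2$. Using \eqref{eq:graded}, we define
    \begin{align*}
        R[G_2]\otimes W&\to Q_1^k\otimes Y,\\
        g\otimes u\otimes v\otimes h\otimes b&\mapsto g\omega(u)\otimes gv\otimes h\otimes b.
    \end{align*}
    This map is $G_2$-equivariant, where $G_2$ acts only on the first factor of the source. It is the automorphism that replaces $v$ by $gv$, followed by the map of Lemma \ref{lem:free} tensored with an identity. So it is a quasi-isomorphism. We may thus regard $y$ as a non-zero class in $H_{e-1}(R[G_2]\otimes W)$, still invariant under all classes of degree less than $e$. In particular $e-1\geq n-2$.

    Let $d:=e-n+1\geq0$ and let $d<j<e$. For $\varphi\in H^j(G_2)$, the class $\varphi\cap y$ has degree $e-1-j<n-2$ and is therefore zero. Lemma \ref{lem:integral} gives $\langle\varphi,z\rangle y=0$ for all $z\in H_j(G_2)$. If $H_j(G_2;K)$ were non-zero, the finitely generated module $H_j(G_2)$ would have a free summand, and we could arrange $\langle\varphi,z\rangle=1$. This is impossible as $y\neq0$, which proves the first claim.

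    Now let $R=K$. Write $y=\sum_l y_l\times w_l$, where $(w_l)$ is a homogeneous basis of $H_*(W)$. Each $y_l\in H_*(G_2)$ is invariant under all classes of degree less than $e$. Choose $y_l\neq0$ and redefine $d$ to be its degree, so that $d\leq e-n+1$. We apply Lemma \ref{lem:integral} to $y_l$. As before, $H_j(G_2)=0$ for $d<j<e$, and this range contains $d<j<d+n-1$. For $j=d$, the lemma says that every $\varphi\in H^d(G_2)$ with $\langle\varphi,y_l\rangle=0$ is zero. So $y_l$ spans $H_d(G_2)$.
\end{proof}

\section{The Vanishing Theorem}\label{sec:gaps}

In this section, we rule out the gaps of Proposition \ref{prop:gap} when the cohomology is not monogenic. We then pass to arbitrary fundamental groups.

\subsection{Gaps in the Homology of the Loop Space}
Serre \cite{Ser51} observed that, for simply connected $M$, the homology $H_*(\Omega M;K)$ cannot vanish in $n-1$ consecutive positive degrees. The next lemma examines the extreme case of $n-2$ consecutive degrees.

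\begin{Lem}\label{lem:periodic}
    Let $M$ be simply connected with $n\geq3$, and put $b_j:=\dim H_j(\Omega M;K)$. Suppose that $b_d\neq0$ and that $b_j=0$ for $d<j<D:=d+n-1$. Then:
    \begin{enumerate}[(i)]
        \item $b_{j+D}=b_d\,b_j$ for all $j\geq0$;
        \item $M$ is not $K$-inert.
    \end{enumerate}
\end{Lem}
\begin{proof}
    We work over $K$. Let $G$ be the loop group of $M$ and $A:=K[G]$. Let $A'$ be the kernel of the map from $A$ to its $d$-th Moore-Postnikov section. This is a simplicial ideal. It carries the homology of $A$ in degrees above $d$, and $A/A'$ carries the homology in degrees at most $d$.

    By hypothesis $H_*(A')$ vanishes below degree $D$. So by (B3), $H_*(BG;A')$ vanishes below degree $D$ and equals $H_D(A)$ in degree $D$. By (B2), $H_*(BG;A)$ is concentrated in degree $0$. Hence
    \begin{align*}
        H_j(BG;A')\cong H_{j+1}(BG;A/A')\quad\text{for }j>0.
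    \end{align*}
    By (B1), the right-hand side is zero for $j>D$ and is $H_n(M;H_d(A))\cong H_d(A)$ for $j=D$. Thus $b_D=b_d$, and $H_*(BG;A')$ is concentrated in degree $D$.

    Choose a simplicial vector space $S'$ with homology only in degree $D$ and a map $S'\to A'$ that is an isomorphism on $H_D$. The induced map $A\otimes S'\to A'$ is an isomorphism on $H_*(BG;-)$. By (B3) it is a quasi-isomorphism, which gives (i).

    For (ii), Poincar\'e duality gives $H_p(\Mo)=0$ for $p>n-2$. In the Serre spectral sequence of \eqref{eq:fibration}, a differential into $E_{0,D}$ therefore starts at some $E_{p,D+1-p}$ with $2\leq p\leq n-2$. These groups are zero, since $d<D+1-p<D$. So $\iota_*$ is injective on $H_D(\Omega M)$. The composite $\Omega\Mo\to\Omega M\to F$ is null-homotopic. Hence $H_D(\Omega\Mo)\to H_D(\Omega M)$ is the zero map, while $b_D\neq0$.
\end{proof}

The following theorem is due to Sullivan in characteristic zero and to McCleary in positive characteristic. A uniform treatment is given in \cite{San10}.

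\begin{Thm}[\cite{Sul73,McC87}]\label{thm:mccleary}
    Let $B$ be a simply connected finite complex and $K$ a field. If $H^*(B;K)$ needs at least two algebra generators, then the numbers $\dim H_j(\Omega B;K)$ are unbounded.
\end{Thm}

\begin{Prop}\label{prop:simply connected}
    If $M$ is simply connected and $H^*(M;K)$ is not monogenic, then $M$ is $R$-inert.
\end{Prop}
\begin{proof}
    The hypothesis excludes $S^2$, so $n\geq3$. Suppose that $M$ is not $R$-inert, and take $d$ as in Proposition \ref{prop:gap}. Replacing $d$ by the largest $d'\leq d$ with $b_{d'}\neq0$, we may assume $b_d\neq0$. By Lemma \ref{lem:periodic}(ii), $M$ is not $K$-inert.

    We can therefore apply Proposition \ref{prop:gap} again, now over the field $K$. This gives a gap with $b_d=1$. By Lemma \ref{lem:periodic}(i), the sequence $(b_j)$ is periodic and hence bounded. As $M$ has the homotopy type of a finite complex, this contradicts Theorem \ref{thm:mccleary}.
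\end{proof}

\subsection{Arbitrary Fundamental Groups}

\begin{Prop}\label{prop:general}
    If $\pi$ is infinite or $H^*(\Mt;K)$ is not monogenic, then $M$ is $R$-inert.
\end{Prop}
\begin{proof}
    Let $p\colon\Mt\to M$ be the covering map, let $\tilde x_1$ be the basepoint of $\Mt$, and put $P:=p^{-1}(x_0)$. Every class in $H_*(\Omega M;Y)$ is a sum of classes $g\cdot p_*\beta$ with $g\in\pi$ and $\beta\in H_*(\Omega\Mt;Y)$. Since $n>1$, each $g$ is represented by a loop in $\Mo$. So it suffices to represent each $\beta$ by a cycle of loops that miss $P$.

    The loops of a singular cycle lie in a compact subset $Z\subseteq\Mt$ containing $\tilde x_1$. We can choose the cycle such that $Z\neq\Mt$. For infinite $\pi$ this is automatic, and for finite $\pi$ it follows from Proposition \ref{prop:simply connected} applied to $\Mt$.

    Let $O$ be a connected open neighbourhood of $Z$ with compact closure. Then $P\cap O$ is finite, and $O\setminus Z$ is a non-empty open set because $\Mt$ is connected. The manifold $O\setminus\{\tilde x_1\}$ is connected of dimension at least two. So there is an isotopy $\phi^t$ of $\Mt$, compactly supported in $O\setminus\{\tilde x_1\}$, with $\phi^0=\mathrm{id}$ and $\phi^1(P\cap O)\subseteq O\setminus Z$. The inverse of $\phi^1$ carries our cycle to a homologous cycle whose loops miss $P$.
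\end{proof}

We can now prove Theorems \ref{introthm:vanishing} and \ref{introthm:inert}.

\begin{Thm}\label{thm:main}
    The following are equivalent:
    \begin{enumerate}[(i)]
        \item $\pi$ is infinite or $H^*(\Mt;K)$ is not monogenic;
        \item $M$ is $R$-inert;
        \item $H_*(\Omega\Mo;R)\to H_*(\Omega M;R)$ is surjective;
        \item $\lor$ is zero with coefficients in $R$;
        \item $\lor_{\GH}$ is zero with coefficients in $R$.
    \end{enumerate}
\end{Thm}
\begin{proof}
    Proposition \ref{prop:general} shows that (i) implies (ii), and (iii) is a special case of (ii). Lemma \ref{lem:delta}(i) shows that (iii) implies (iv). Proposition \ref{prop:clivio}(i) shows that (iv) implies (v).

    Finally, suppose that (i) fails. Then Section \ref{sec:monogenic} applies over the field $K$, and $\lor_{\GH}$ is non-zero over $K$ by Remark \ref{rem:nonzero}. The coproduct over $K$ is obtained from the one over $R$ by tensoring with $K$. So (v) fails.
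\end{proof}

\begin{Exmp}
    Let $M$ be the Stiefel manifold $V_2(\R^{2k+1})$ with $k\geq2$. It is simply connected, and it is a homology sphere over every field of characteristic other than $2$. Its mod $2$ cohomology is non-zero in degrees $0$, $2k-1$, $2k$ and $4k-1$, and so is not monogenic. The coproduct is therefore non-zero over $\Z$, is given by Theorem \ref{introthm:formula}(i) over $\Q$ and over $\F_p$ for odd $p$, and is zero over $\F_2$.
\end{Exmp}

\begin{Rem}
    The assumption $n>1$ is necessary, since the circle has infinite fundamental group and a non-zero coproduct \cite[Subsection 2.3]{Cli25}. Our proof uses the configuration space of $M$. Unlike \cite{HL87}, it therefore does not cover Poincar\'e complexes that are not manifolds.
\end{Rem}

\end{document}
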